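\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newenvironment{stmt}[1]{\par\vskip3mm{\bf #1}\quad\itshape}{\par\vskip3mm}
\begin{document}

\title[Stable extensions of vector bundles]{Stable extensions of vector bundles:
the optimal bound and the case of projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14F06; Secondary: 14J60, 14B10}

\keywords{Vector bundle, projective space, monad, stable extension, Babylonian tower}

\begin{abstract}
Coand\u{a} (2010) proved that a vector bundle $E$ on the projective $n$-space which
extends stably to all larger projective spaces is the cohomology of a free monad.
We determine exactly how many extension steps force this conclusion, in terms of $n$
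and of the lengths $a$, $b$ of the first cohomology modules of $E$ and of its dual.
For $n\geq 4$ and $a,b>0$ the answer is $\max(a,b,n-2)+1$. We also show that on an
arbitrary projective scheme, in any characteristic, the infinitely stably extendable
vector bundles are, up to split summands, the cohomology bundles of free monads.
\end{abstract}

\maketitle

We work over an algebraically closed field $k$ of any characteristic. Put
$S=k[x_0,\dots,x_n]$, $n\geq 2$, $Q=k[y_1,\dots,y_m]$ and $R=S\otimes_kQ$. The space
$\PP^{n+m}=\operatorname{Proj}R$ contains the disjoint linear subspaces
$L=\{y=0\}=\PP^n$ and $L'=\{x=0\}=\PP^{m-1}$. We write
$\HH^i_*(E)=\bigoplus_j\HH^i(E(j))$ and $\hh^i_*(E)=\dim_k\HH^i_*(E)$. A vector bundle
is {\it split} if it is a direct sum of line bundles $\cO(j)$. A {\it stable extension}
of a vector bundle $E$ is a vector bundle on a larger scheme whose restriction is the
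direct sum of $E$ and a split bundle. A {\it free monad} is a complex
$K^{-1}\to K^0\to K^1$ of split bundles, given by matrices of homogeneous polynomials,
whose first map is injective and whose second map is surjective at every point. The
{\it inner cohomology} of a bundle $E$ on $\PP^n$ consists of the modules $\HH^i_*(E)$,
$2\leq i\leq n-2$.

Horrocks \cite{ho2} showed that a bundle $E$ on $\PP^n$ with
$\HH^1_*(E)=\HH^{n-1}_*(E)=0$ splits as soon as it has a stable extension to
$\PP^{2n-3}$. Other bounds that assume the vanishing of a cohomology module are due to
Evans and Griffith \cite{evg}. For arbitrary bundles one has:

\begin{stmt}{0. Theorem.}{\rm (Coand\u{a} \cite{co1}, Theorem 1)}
A vector bundle $E$ on $\PP^n$ has a stable extension to every $\PP^{n+m}$ if and only
if it has no inner cohomology, if and only if it is the cohomology of a free monad.
\end{stmt}

The proof in \cite{co1}, based on the method of \cite{ctr}, shows that one stable
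extension suffices if
\begin{equation}\label{old}
m>\max\Big(\sum_{i>j}\mu_i\hh^2(E(j)),\ \sum_{i>j}\mu_i^*\hh^2(E^*(j)),\ n-4\Big),
\end{equation}
where $\mu_i$ and $\mu_i^*$ count the minimal generators of degree $i$ of $\HH^1_*(E)$
and $\HH^1_*(E^*)$. This estimate involves the very modules whose vanishing is to be
proved. Our first result removes them and gives the best possible bound in the remaining
invariants. Put
\[
m(n,a,b)=\max\big(a,\ b,\ n-4+\min(a,1)+\min(b,1)\big).
\]

\begin{stmt}{1. Theorem.}
{\rm (a)} Let $E$ be a vector bundle on $\PP^n$, $a=\hh^1_*(E)$ and
$b=\hh^{n-1}_*(E)$. If $F$ is a stable extension of $E$ to $\PP^{n+m}$ and
$m>m(n,a,b)$, then neither $F$ nor $E$ has inner cohomology. In particular, $E$ is the
cohomology of a free monad.

{\rm (b)} For all $n\geq4$ and $a,b\geq 0$ there is a vector bundle $E$ on $\PP^n$, with
$\hh^1_*(E)=a$, $\hh^{n-1}_*(E)=b$ and non-zero inner cohomology, which extends to
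$\PP^{n+m}$ for $m=m(n,a,b)$.
\end{stmt}

The case $a=b=0$ of (a) is Horrocks' theorem. For $E=\Omega^1\oplus\Omega^2(1)^{\oplus t}$
and $n\geq 4$, condition \eqref{old} requires $m>t$, while Theorem 1 requires only
$m>n-3$. For the bundles on which \eqref{old} is the smaller bound, we refine it in
Proposition 7.

Our second result replaces $\PP^n$ by any non-empty closed subscheme $X\subseteq\PP^n$.
Fix homogeneous generators $f_1,\dots,f_c$ of its ideal $I(X)$. An {\it $m$-step
extension} of $X$ is a subscheme of $\PP^{n+m}$ defined by forms $g_1,\dots,g_c\in R$
with $g_i(x,0)=f_i$. The choice $g_i=f_i$ gives the cone $C_m(X)$ with vertex $L'$. Note
that $C_m(\PP^n)=\PP^{n+m}$.

\begin{stmt}{2. Theorem.}
For a vector bundle $E$ on $X$, the following are equivalent:

{\rm (i)} the direct sum of $E$ and some split bundle is the cohomology of a free monad
on $X$;

{\rm (ii)} for every $m$, $E$ has a stable extension to $C_m(X)$;

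{\rm (iii)} for every $m$, $E$ has a stable extension to some $m$-step extension of $X$.

\noindent
Moreover, suppose that $\dim X\geq2$. Let $E'$ be the pull-back of $E$ to the
normalization $X'$ of an integral surface in $X$, and let
$s=\hh^1_*(\cEnd(E'\oplus\cO_{X'}))$. If $m\geq s(s^2+1)^2+5$, then every stable
extension of $E$ to $C_m(X)$ is the cohomology of a free monad.
\end{stmt}

The closest earlier result is Tyurin's Babylonian tower theorem \cite{tyu}, proved for
locally Cohen--Macaulay schemes in \cite{co2}. It concerns extensions of fixed rank. The
new difficulty is that the split summand of a stable extension has unbounded rank, hence
unbounded cohomology when $\HH^1_*(\cO_X)\neq0$. We do not claim that the bound in
Theorem 2 is optimal.

Both theorems will be reduced to the splitting of a subbundle of a split bundle on $L'$.
We use Horrocks' splitting criterion \cite{ho1} and the following observation of his,
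obtained by iterating \cite[Lemma 2]{co1}:

\begin{stmt}{3. Lemma.}
Let $F$ be a vector bundle on $\PP^{n+m}$ and $1\leq i\leq n-1$. Then
$\HH^i_*(F\,|\,L)=0$ if and only if $\HH^j_*(F)=0$ for $i\leq j\leq i+m$.
\end{stmt}

Next, we collect in one complex the obstructions to lifting cohomology classes from $L$.

\vskip3mm
{\bf 4. Construction.}\quad
For a coherent sheaf $E$ on $L$, let $C^\bullet(E)$ be the direct sum of the ordered
\v{C}ech complexes of the sheaves $E(j)$ for the standard affine covering, and let
$\delta$ be its differential. Splitting this complex of graded vector spaces gives a
{\it contraction}. It consists of graded $k$-linear chain maps
$\iota:\HH^\bullet_*(E)\to C^\bullet(E)$ and $\pi:C^\bullet(E)\to\HH^\bullet_*(E)$
inducing the identity in cohomology, and of graded maps $\eta:C^i(E)\to C^{i-1}(E)$, with
\[
1-\iota\pi=\delta\eta+\eta\delta,\qquad \eta\iota=0,\quad \pi\eta=0,\quad \eta^2=0 .
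\]
For a graded vector space $H$, let $H[[y]]$ be the graded $Q$-module whose part of degree
$j$ is $\prod_{l\geq0}H_{j-l}\otimes Q_l$. It equals $H\otimes Q$ if $H$ is bounded below.

Let $F$ be a coherent sheaf on $\PP^{n+m}$, locally free along $L$, and $E=F\,|\,L$.
Projection from $L'$ retracts the formal neighbourhood of $L$ onto $L$. Over each
standard affine open set, choose an isomorphism between the completion of $F$ and the
pull-back of $E$ which is the identity on $L$. The transition functions are $1+\gamma$,
where $\gamma\in C^1(\cEnd\,E)[[y]]$ has degree $0$, has no constant term, and satisfies
$\delta\gamma+\gamma\cup\gamma=0$. The \v{C}ech complexes of the completions of the
$F(j)$ add up to
\[
\widehat C^\bullet=(C^\bullet(E)[[y]],\ \delta+\gamma),
\]
with $\gamma$ acting by cup product. By the homological perturbation lemma (see
\cite{cra}), $\widehat C^\bullet$ is homotopy equivalent to the complex
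\begin{equation}\label{pert}
G^i=\HH^i_*(E)[[y]],\qquad d=\sum_{l\geq0}\pi\gamma(-\eta\gamma)^l\iota ,
\end{equation}
through graded $Q$-linear maps which reduce to $\iota$ and $\pi$ for $y=0$. The series
converges because $\gamma$ raises the order in $y$.

The construction is compatible with restriction to linear subspaces containing $L$. For
$\lambda\in k^m\setminus\{0\}$, the substitution $y=\lambda t$ gives the complex
$G_\lambda^\bullet$ of $k[t]$-modules attached to the restriction $F_\lambda$ of $F$ to
the span of $L$ and $[\lambda]\in L'$. Setting $t=1$ gives linear maps
\[
d^i(\lambda):\HH^i_*(E)\longrightarrow\textstyle\prod_j\HH^{i+1}(E(j)),
\]
whose matrix entries are forms in $\lambda$.

\begin{stmt}{5. Lemma.}
Let $F$ be a vector bundle on $\PP^{n+m}$, $E=F\,|\,L$ and $1\leq i\leq n-1$.

{\rm (a)} The spaces $Z_\lambda=\operatorname{Ker}d^i(\lambda)$ are the fibres of a
subbundle $Z$ of $\bigoplus_j\HH^i(E(j))\otimes\cO_{L'}(-j)$.

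{\rm (b)} If $m\geq2$ and $Z$ is a direct summand, then $\HH^j_*(F)=0$ for $i<j<i+m$.

{\rm (c)} If $d^i(\lambda)=0$ for some $\lambda\neq0$, then $\HH^j_*(F)=0$ for
$i<j\leq i+m$.
\end{stmt}

\begin{proof}
(a) The part of degree $j$ of $\HH^i(G_\lambda^\bullet)$ is the inverse limit of the
spaces $\HH^i((F_\lambda/t^lF_\lambda)(j))$. This limit is $\HH^i(F_\lambda(j))$, because
$\HH^i$ and $\HH^{i+1}$ of $F_\lambda(j-l)$ vanish for $l\gg0$. So it is zero for
$j\gg0$. An element of $Z_\lambda$ can be homogenized with $t$ to a cycle of arbitrarily
large degree. Hence $Z_\lambda=\operatorname{Im}d^{i-1}(\lambda)$. The ranks of
$d^{i-1}(\lambda)$ and $d^i(\lambda)$ are lower semicontinuous and have constant sum, so
they are constant.

(b) The hypothesis is preserved by restriction to a line of $L'$. By Lemma 3, it suffices
to prove that $\HH^{i+1}_*(F)=0$ when $m=2$. In this case
$\operatorname{Ker}d^i=\HH^0_*(Z)$ is a direct summand of the free $Q$-module $G^i$, so
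$\operatorname{Im}d^i$ is free.

Suppose that $g\in G^{i+1}$ and that $b_1=y_1g$ and $b_2=y_2g$ lie in
$\operatorname{Im}d^i$. From $y_2b_1=y_1b_2$ we get $b_1=y_1b$ with
$b\in\operatorname{Im}d^i$. Since $y_1$ is injective on $G^{i+1}$, we have $g=b$. Thus
$\HH^{i+1}(G^\bullet)$ has no non-zero $Q$-submodule of finite length.

On the other hand, for fixed $j$ and $l\gg0$, the spaces $\HH^{i+1}(F(j-l))$ and
$\HH^{i+2}(F(j-2l))$ vanish, as $i+2<n+2$. By the Koszul complex, $\HH^{i+1}(F(j))$
injects into $\HH^{i+1}((F/(y_1^l,y_2^l)F)(j))$. This map factors through
$\HH^{i+1}(\widehat C^\bullet)$. So the finite length module $\HH^{i+1}_*(F)$ embeds in
$\HH^{i+1}(G^\bullet)$, and it is zero.

(c) In the same way, $\HH^{i+1}_*(F_\lambda)$ has finite length and embeds in
$\HH^{i+1}(G_\lambda^\bullet)$. The latter is now a submodule of $G_\lambda^{i+1}$, on
which $t$ is injective. Hence $\HH^{i+1}_*(F_\lambda)=0$, and Lemma 3 applies.
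\end{proof}

We need two criteria for $Z$ to be a direct summand. For subbundles of a trivial bundle,
the first is a theorem of Tango \cite{tan}. Arguments of the kind used for it below occur
in Faltings \cite{fal} and in Eisenbud, Huneke and Ulrich \cite{ehu}.

\begin{stmt}{6. Lemma.}
Let $H$ be a finite dimensional graded vector space and $Z$ a subbundle of
$\mathcal H=\bigoplus_jH_j\otimes\cO(-j)$ on $\PP^{m-1}$. Let $\varphi$ be the morphism
$\lambda\mapsto Z_\lambda$ from $k^m\setminus\{0\}$ to a Grassmannian of subspaces of
$H$. Then $Z$ is a direct summand of $\mathcal H$ in each of the following cases:

{\rm (a)} $\dim H<m$;

{\rm (b)} the image of $\varphi$ has dimension $<m-1$.
\end{stmt}

\begin{proof}
We may assume that $0\neq Z\neq\mathcal H$.

(a) We use induction on $\dim H$. Write $\mathcal H=\cO(j)\oplus\mathcal H'$ and consider
the induced maps $\sigma:\cO(j)\to\mathcal H/Z$ and $\tau:Z\to\cO(j)$. Where $\sigma$
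vanishes, the fibre of $\cO(j)$ lies in that of $Z$, so $\tau$ does not vanish. If both
zero loci were non-empty, their codimensions would add up to at most
$\operatorname{rk}(\mathcal H/Z)+\operatorname{rk}Z\leq m-1$, and they would meet. So one
of them is empty.

If $\sigma$ has no zero, $Z$ projects isomorphically onto a subbundle of $\mathcal H'$.
This subbundle has a complement $W$ by induction, and $\cO(j)\oplus W$ is a complement of
$Z$. If $\tau$ has no zero, then $Z+\mathcal H'=\mathcal H$ and $Z\cap\mathcal H'$ is a
subbundle of $\mathcal H'$. A complement of it in $\mathcal H'$ is a complement of $Z$ in
$\mathcal H$.

(b) In a homogeneous basis of $H$, the Pl\"ucker coordinates of $Z$ are forms in $y$
without common zero on $\PP^{m-1}$. If all the non-zero ones had positive degree, they
would define a finite morphism from $k^m$ to an affine space, and the image of $\varphi$
would have dimension $\geq m-1$. So one of them is a non-zero constant. Then $Z$ projects
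isomorphically onto the corresponding summand of $\mathcal H$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Put $\alpha=\min(a,1)$ and $\beta=\min(b,1)$.

(a) We may assume that $E=F\,|\,L$. If $a=0$, Lemma 3 gives $\HH^j_*(F)=0$ for
$1\leq j\leq m+1$. If $0<a<m$, Lemmas 6(a) and 5(b), with $i=1$, give $\HH^j_*(F)=0$ for
$2\leq j\leq m$. The same reasoning applies with $i=n-1$. Altogether, $\HH^j_*(F)=0$ for
\[
2\leq j\leq m+1-\alpha\qquad\text{and for}\qquad n-1+\beta\leq j\leq n+m-2 .
\]
Since $m\geq n-3+\alpha+\beta$, there is no gap between these ranges. So $F$ has no inner
cohomology. By Lemma 3 neither has $E$, and Theorem 0 provides the monad.

(b) Let $m=m(n,a,b)$ and $\PP=\PP^{n+m}$. One has
\[
\Omega^p_{\PP}\,|\,L\simeq\textstyle\bigoplus_{l=0}^m\Omega_L^{p-l}(-l)^{\oplus\binom ml},
\]
and, for $0<i<n$, $\hh^i_*(\Omega^q_L)$ is $1$ if $i=q$ and $0$ otherwise. If $m=a>0$,
take $F_0=\Omega^2_\PP$. If $m=b>a$, take its dual. In the remaining case
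$m=n-4+\alpha+\beta$, and we take $F_0=\Omega_\PP^{n-2+\beta}$, whose restriction involves
the $\Omega^q_L$ with $2-\alpha\leq q\leq n-2+\beta$. In each case $F_0\,|\,L$ has
non-zero inner cohomology. Its pair $(\hh^1_*,\hh^{n-1}_*)$ is $(a,0)$, $(0,b)$ and
$(\alpha,\beta)$, respectively. Adding to $F_0$ copies of $\Omega^1_\PP$ and of its dual
raises this pair to $(a,b)$.
\end{proof}

The complex $G^\bullet$ also sharpens the count of obstructions made in
\cite[Lemma 5]{co1}. Let $e(E)$ be the dimension of the part of negative degree of
$\operatorname{Hom}_S(\HH^1_*(E),\HH^2_*(E))$. A homomorphism is determined by its values
on generators, so $e(E)\leq\sum_{i>j}\mu_i\hh^2(E(j))$.

\begin{stmt}{7. Proposition.}
For $n\geq4$, the conclusion of Theorem {\rm 1(a)} also holds if
$m>\max(e(E),e(E^*),n-4)$.
\end{stmt}

\begin{proof}
Let $J\subseteq Q_+$ be the ideal of the entries of $d^1$, with minimal homogeneous
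generators $q_1,\dots,q_e$. Write $d^1\equiv\sum\psi_l\otimes q_l$ modulo $Q_+J$. The
maps $\psi_l:\HH^1_*(E)\to\HH^2_*(E)$ have negative degree. They are linearly
independent, because the entries of $d^1$ span $J/Q_+J$. Multiplication by $x_j$ on
$\widehat C^\bullet$ induces a chain endomorphism of $G^\bullet$ which reduces to $x_j$
for $y=0$. It follows that the $\psi_l$ are $S$-linear.

Therefore $e\leq e(E)<m$, and $J$ has a zero $\lambda\neq0$. By Lemma 5(c),
$\HH^j_*(F)=0$ for $2\leq j\leq m+1$. The same holds for $F^*$, so $\HH^j_*(F)=0$ for
$n-1\leq j\leq n+m-2$. As $m\geq n-3$, these ranges leave no gap.
\end{proof}

The proof of Theorem 2 requires three more lemmas. Let $A$ be a non-negatively graded
$k$-algebra with $A_0=k$, finite over a subalgebra generated by finitely many elements of
degree $1$. Let $Y=\operatorname{Proj}A[y]$ be the cone, with vertex
$L'=\operatorname{Proj}Q$. For a vector bundle $F$ on $Y$ and a finitely generated graded
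$A$-module $M$, put
\[
F_M=F\otimes(M\otimes_kQ)^\sim .
\]
This is an exact functor of $M$, with $F_A=F$ and $F_k=F\,|\,L'$. We first show that it
is enough to understand $F$ on the vertex.

\begin{stmt}{8. Lemma.}
Assume that $m\geq5$ and let $V=F\,|\,L'$.

{\rm (a)} If $V$ splits, then $F$ splits.

{\rm (b)} If $V$ has no inner cohomology, then $F$ is the cohomology of a free monad
whose matrices have entries in $A[y]$.
\end{stmt}

\begin{proof}
The module $M\otimes_kQ$ has depth $\geq m$. Hence $\HH^0_*(\cO_Y)=A[y]$ and
$\HH^j_*(\cO_Y)=0$ for $1\leq j\leq m-2$. Also, $F_M$ has depth $\geq m-1$ at closed
points, so $\HH^j_*(F_M)$ is bounded below for $j\leq m-2$. We claim that, for
$1\leq j\leq m-2$,
\begin{equation}\label{claim}
\HH^j_*(V)=0\quad\Longrightarrow\quad\HH^j_*(F_M)=0\ \text{ for all }M.
\end{equation}
We use induction on $\dim M$. By a prime filtration we may assume that
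$M=A/\mathfrak p$ with $\mathfrak p\neq A_+$. Choose $x\in A_1\setminus\mathfrak p$. By
induction $\HH^j_*(F_{M/xM})=0$, so $x$ acts surjectively on $\HH^j_*(F_M)$. Being
bounded below, this module is zero.

(a) By \eqref{claim} with $j=1$ and $M=A_+$, the map $\HH^0_*(F)\to\HH^0_*(V)$ is
surjective, and likewise for $F^*$. If $K$ is the split bundle on $Y$ restricting to $V$,
we obtain maps $K\to F\to K$ which are the identity on $L'$. Their composite is a
homogeneous matrix congruent to the identity modulo $A_+$, hence invertible. Since $Y$ is
connected, $K$ and $F$ have the same rank, so $F\simeq K$.

(b) Following Horrocks, we kill $\HH^1_*(F)$ by an extension
$0\to F\to F'\to K^1\to0$ with $K^1$ split and $\HH^1_*(F')=0$. Doing the same for the
dual of $F'$ gives $0\to K^{-1}\to F''\to F'\to0$, with $K^{-1}$ split and
$\HH^1_*(F'')=\HH^1_*(F''^*)=0$. Then $F$ is the cohomology of $K^{-1}\to F''\to K^1$.

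The bundle $V''=F''\,|\,L'$ has no inner cohomology. By \eqref{claim},
$\HH^2_*(F''_{A_+})=0$, whence $\HH^1_*(V'')=0$. Similarly $\HH^1_*(V''^*)=0$. By
Horrocks' criterion $V''$ splits, and by (a) so does $F''$.
\end{proof}

In the next two lemmas, $X$ is a normal integral projective surface with a finite
morphism $\nu:X\to\PP^2$, $\cO_X(1)=\nu^*\cO(1)$ and $A=\HH^0_*(\cO_X)$. The induced
finite morphism $Y\to\PP^{2+m}$ is also denoted by $\nu$. The following lemma is the main
step. Its first part is a length count of the kind used by Koll\'ar \cite{kol}, and its
second part is Kuranishi's normalization of a deformation.

\begin{stmt}{9. Lemma.}
Let $E$ be a vector bundle on $X$, $s=\hh^1_*(\cEnd(E\oplus\cO_X))$, and let $F$ be a
stable extension of $E$ to $Y$. If $m\geq s(s^2+1)^2+2$, then $\HH^j_*(F_N)=0$ for
$2\leq j\leq m$ and for every graded maximal Cohen--Macaulay $A$-module $N$.
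\end{stmt}

\begin{proof}
Write $E_0=F\,|\,X=E\oplus\bigoplus_j\cO_X(-j)\otimes T_j$, with $T$ a finite dimensional
graded vector space. Let $\rho=\operatorname{rk}F$, $\theta=\hh^1_*(\cO_X)$ and
$S=k[x_0,x_1,x_2]$.

\smallskip
{\it Step 1. For $\lambda\neq0$ and $\mathcal F=(\nu_*F)_\lambda$, the cokernel of
$\HH^0_*(\mathcal F)\to\HH^0_*(E_0)$ has dimension $\leq s$.}

The sheaf $\mathcal F$ on $\PP^3$ is locally a sum of $\rho$ copies of $A[t]^\sim$. The
$S$-module $A$ has projective dimension $\leq1$, and $\operatorname{Ext}^1_S(A,S)$ has
length $\theta$ by local duality. So $\mathcal Ext^1(\mathcal F,\cO)$ has length
$\rho\theta$ and the higher $\mathcal Ext$ sheaves vanish. By Serre duality,
$\HH^1(\mathcal F(j))=0$ and $\hh^2(\mathcal F(j))=\rho\theta$ for $j\ll0$. Since
$\hh^2(\mathcal F(j))=0$ for $j\gg0$, the kernel of $t$ on $\HH^2_*(\mathcal F)$ has
dimension $\kappa\geq\rho\theta$. Consider the exact sequence
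\[
\HH^0_*(\mathcal F)\to\HH^0_*(E_0)\to\HH^1_*(\mathcal F)\overset t\to\HH^1_*(\mathcal F)
\to\HH^1_*(E_0)\to\HH^2_*(\mathcal F)\overset t\to\HH^2_*(\mathcal F).
\]
As $\HH^1_*(\mathcal F)$ is finite dimensional, the cokernel in question has dimension
\[
\hh^1_*(E_0)-\kappa\leq\hh^1_*(E)+\theta\dim T-\rho\theta\leq\hh^1_*(E)\leq s .
\]

\smallskip
{\it Step 2. A normal form for $\gamma$.}

Cover $X$ by the preimages of the standard affine open sets. As in Construction 4, but
using $\cO_Y$-linear isomorphisms, we describe the completion of $F$ along $X$ by
$\gamma\in C^1(\cEnd\,E_0)[[y]]$. The same $\gamma$, acting on $C^\bullet(E_0)$ and on
$C^\bullet(E_0\otimes\widetilde N)$, serves in Construction 4 for $\nu_*F$ and for
$\nu_*F_N$.

Put $\overline E=E\oplus\cO_X$ and $\overline T=k\varepsilon\oplus T$, where
$\varepsilon$ has degree $0$ and corresponds to the summand $E$ of $E_0$. Fix contractions
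for $\cEnd\,E$, $E$, $E^*$, $\cO_X$, $E\otimes\widetilde N$ and $\widetilde N$. For direct
sums of twists of these sheaves we use the direct sums of these contractions. We regard
$C^\bullet(\cEnd\,E_0)$ as the subalgebra of
$C^\bullet(\cEnd\,\overline E)\otimes\operatorname{End}\overline T$ in which each of the
four blocks of the first factor is paired with the corresponding block of the second.
Likewise $C^\bullet(E_0\otimes\widetilde N)\subseteq
C^\bullet(\overline E\otimes\widetilde N)\otimes\overline T$. The maps $\delta$, $\iota$,
$\pi$, $\eta$ act on the first factor only.

Changing the local isomorphisms by $1+\beta$, with $\beta$ a $0$-cochain of order $l$ in
$y$, changes $\gamma$ by $\pm\delta\beta$ and by terms of higher order. Since
$\eta\delta\eta=\eta$, we can arrange, order by order, that $\eta\gamma=0$. Then
\begin{equation}\label{kur}
\gamma=\iota\pi\gamma+\eta\delta\gamma=\iota\pi\gamma-\eta(\gamma\cup\gamma).
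\end{equation}
Choose a homogeneous basis $\xi_1,\dots,\xi_s$ of $\HH^1_*(\cEnd\,\overline E)$ with each
$\xi_l$ in one block, and write
\[
\pi\gamma=\textstyle\sum_l\xi_l\otimes u_l,\qquad
u_l\in\operatorname{End}\overline T\otimes Q_+ .
\]
Each $u_l$ is homogeneous and lies in the block corresponding to $\xi_l$. For a word $w$
in non-commuting letters $z_1,\dots,z_s$, let $w(u)$ be the corresponding product of the
$u_l$. Iterating \eqref{kur} gives
\begin{equation}\label{words}
\gamma=\textstyle\sum_w\gamma_w\otimes w(u),
\end{equation}
where $w$ runs over the non-empty words, $\gamma_{z_l}=\iota\xi_l$, and
$\gamma_w=-\sum_{w=w'w''}\eta(\gamma_{w'}\cup\gamma_{w''})$ for longer words. Give $z_l$
the degree of $\xi_l$. Then $\gamma_w$ has degree $\deg w$, while $w(u)$ has degree
$-\deg w$ and its order in $y$ is at least the length of $w$. As $\overline T$ is finite
dimensional, only finitely many words of each degree have $w(u)\neq0$.

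\smallskip
{\it Step 3. For $\lambda\neq 0$, each $u_l(\lambda)$ has rank $\leq s$.}

Consider the complex \eqref{pert} of $\nu_*F$. If a homogeneous section
$v\in\HH^0_*(E_0)$ lifts to $\HH^0_*(\mathcal F)$, then $d^0(\lambda)$ kills the sum of
$v$ and some sections of lower degree. Let $\Theta$ be a graded complement of the space of
sections that lift. Induction on the degree gives
$\HH^0_*(E_0)=\operatorname{Ker}d^0(\lambda)+\Theta$. By Step 1, $d^0(\lambda)$ has rank
$\leq s$.

For $\tau\in T\subseteq\HH^0_*(E_0)$, the cochain $\gamma\iota\tau$ is a linear
combination of columns of $\gamma$, so it is killed by $\eta$. Thus \eqref{pert} reduces
to $d^0\tau=\sum_l\xi_l\otimes u_l\tau$. The $\xi_l$ being independent, the restriction of
each $u_l(\lambda)$ to $T$ has rank $\leq s$. This settles the two blocks with source $T$.
In the two blocks with source $k\varepsilon$ the rank is at most $1$.

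\smallskip
{\it Step 4. Conclusion.}

The module $N$ is free over $S$. So $\nu_*F_N$ is a vector bundle on $\PP^{2+m}$, and
$\HH^1_*(\widetilde N)=0$. We apply Lemma 5 to this bundle, with $n=2$ and $i=1$. Here
$Z_\lambda$ is a subspace of
$H=\HH^1_*(E_0\otimes\widetilde N)=\HH^1_*(E\otimes\widetilde N)$. Substituting
\eqref{words} in \eqref{pert}, we find
\[
d^1(\lambda)v=\textstyle\sum_wd_w(v)\otimes w(u(\lambda))\varepsilon\qquad(v\in H),
\]
with linear maps $d_w:H\to\HH^2_*(\overline E\otimes\widetilde N)$ of degree $\deg w$
which do not depend on $\lambda$. We omit the words with $w(u)=0$. Then, for each $j$ and
each linear form $\ell$ on $\HH^2(\overline E\otimes\widetilde N(j))$, the sum
$\sum_w\ell(d_w(v)_j)\,w$ is finite. The vector $v$ lies in $Z_\lambda$ exactly when all
these sums lie in the left ideal
\[
\mathfrak a_\lambda=\{f\in k\langle z_1,\dots,z_s\rangle\ :\ f(u(\lambda))\varepsilon=0\}.
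\]
So $Z_\lambda$ is determined by $\mathfrak a_\lambda$.

Over the field $k(y)$, the vectors $w(u)\varepsilon$, the empty word included, span a
space $W$ contained in $k(y)\varepsilon+\sum_l\operatorname{Im}u_l$. By Step 3,
$\dim W\leq s^2+1$. Choose a basis of $W$ among these vectors, starting with
$\varepsilon$. The matrices of $u_1,\dots,u_s$ in this basis have altogether at most
$s(s^2+1)^2$ entries, which are rational functions of $y$. On a dense open subset of
$k^m$ these functions are regular and the basis vectors remain independent. There, the
values of these functions at $\lambda$ determine $\mathfrak a_\lambda$, hence $Z_\lambda$.
Consequently the image of $\lambda\mapsto Z_\lambda$ has dimension at most
$s(s^2+1)^2<m-1$. Lemmas 6(b) and 5(b) finish the proof.
\end{proof}

In characteristic $0$ there may be no non-zero module $N$ as in Lemma 9; see \cite{ang}.
However, the bound in that lemma does not depend on $N$, and this will allow reduction
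modulo a prime. In the next proof, the construction of $M$ is due to Hartshorne and to
Peskine and Szpiro; see \cite{hoy}.

\begin{stmt}{10. Lemma.}
If $\operatorname{char}k=p>0$, there is an exact sequence of finitely generated graded
$A$-modules $0\to N_3\to N_2\to N_1\to N_0\to K\to0$, in which each $N_l$ is maximal
Cohen--Macaulay or zero, $K\neq0$ and $A_+K=0$.
\end{stmt}

\begin{proof}
For a power $q$ of $p$, an integer $i$ and a graded module $M$, let
$M^{(q,i)}=\bigoplus_jM_{i+qj}$, with $f\in A$ acting as $f^q$. This functor is exact and
commutes with local cohomology at $A_+$. It preserves finite generation because $k$ is
perfect.

The ring $A$ has depth $\geq2$, and $\HH^2_{A_+}(A)=\HH^1_*(\cO_X)$ is finite
dimensional. Choose $q$ and $i$ so that this space vanishes in all degrees congruent to
$i$ modulo $q$. Then $M=A^{(q,i)}$ is a non-zero maximal Cohen--Macaulay module. The
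Koszul complex of $x_0,x_1,x_2$ on $M$ resolves a non-zero module $\overline M$ of finite
length. Choose $q'$ and $i'$ so that $\overline M{}^{(q',i')}$ is non-zero in exactly one
degree, and apply the functor $(-)^{(q',i')}$ to this resolution.
\end{proof}

\begin{proof}[Proof of Theorem 2]
We begin with the last assertion. Let $F$ be a stable extension of $E$ to $C_m(X)$ and
$V=F\,|\,L'$. By Lemma 8(b), applied to the ring $S/I(X)$, it suffices to show that
\begin{equation}\label{vertex}
\HH^j_*(V)=0\quad\text{for }2\leq j\leq m-3 .
\end{equation}
Let $A=\HH^0_*(\cO_{X'})$. Pulling $F$ back by the finite morphism
$Y=\operatorname{Proj}A[y]\to C_m(X)$ gives a stable extension of $E'$ and does not change
$V$. Three general linear forms define a finite morphism $X'\to\PP^2$. So we are in the
situation of Lemma 9.

If $\operatorname{char}k>0$, apply the exact functor $M\mapsto F_M$ to the sequence of
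Lemma 10. By Lemma 9, $\HH^{j+l}_*(F_{N_l})=0$ for $0\leq l\leq3$ and $2\leq j\leq m-3$.
Hence $\HH^j_*(F_K)=0$ for these $j$. Since $F_K$ is a non-empty direct sum of twists of
$V$, this gives \eqref{vertex}.

If $\operatorname{char}k=0$, spread out the finite $k[x_0,x_1,x_2]$-algebra $A$, the
bundles $E'$ and $F$, and the decomposition of $F\,|\,X'$ over a finitely generated
subring $\Lambda$ of $k$. After inverting a non-zero element of $\Lambda$, the geometric
fibres of the algebra are normal graded domains of dimension $3$. Each of them is
therefore the section ring of its Proj. We may also assume that $s$ is the same on all
fibres. Indeed, by local duality $s$ is the length of $\operatorname{Ext}^1$ of a finitely
generated graded $k[x_0,x_1,x_2]$-module into that ring, and by generic freeness this
module commutes with specialization on a dense open set. So \eqref{vertex} holds on the
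geometric fibre over a closed point of $\operatorname{Spec}\Lambda$. By semicontinuity,
applied to each twist, it holds for $V$.

(ii)$\Rightarrow$(i) If $\dim X\geq2$, restrict to $X$ the monad just obtained.

Suppose that $\dim X\leq1$, and let $r=\operatorname{rk}E>0$. Lemma 8(a), applied to the
determinant of a stable extension to $C_5(X)$, shows that $\det E$ is a twist of $\cO_X$.
After a twist, $E$ is globally generated, and $r-1$ general sections give an exact
sequence $0\to\cO_X^{r-1}\to E\to\cO_X(j)\to0$. We may assume that $x_0$ and $x_1$ have no
common zero on $X$. The class of the extension is then represented by a \v{C}ech cocycle
$g/(x_0x_1)^l$, with $g$ a vector of forms. So the extension is, up to sign, the push-out
along $g$ of the Koszul sequence of $x_0^l,x_1^l$. Thus $E$ is the cokernel of a
polynomial map $\cO_X(j-2l)\to\cO_X(j-l)^2\oplus\cO_X^{r-1}$ which is injective at every
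point.

(i)$\Rightarrow$(ii) The construction in \cite{co1} applies. A free monad on $X$ with
matrices $\phi:K^{-1}\to K^0$ and $\psi:K^0\to K^1$ gives on $C_1(X)$ the free monad
\[
K^{-1}\xrightarrow{(y_1,\,\phi,\,0)^{\mathrm t}}K^{-1}(1)\oplus K^0\oplus K^1(-1)
\xrightarrow{(0,\,\psi,\,y_1)}K^1 .
\]
Its cohomology is a stable extension of the cohomology of the given monad. Now iterate.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(ii) Expand the forms $g_i-f_i$ as polynomials in $x$. Their
coefficients are forms of positive degree in $y$, whose number and degrees are bounded
independently of $m$. Given $m'$, for $m\gg0$ all these coefficients vanish on some linear
subspace of $k^m$ of dimension $m'$. Indeed, one can choose its basis vectors one at a
time, each subject to a bounded number of homogeneous equations of positive degree. So the
extension of $X$ contains a cone $C_{m'}(X)$ over $X$, and we restrict the bundle to this
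cone.
\end{proof}

We return to projective spaces. Theorem 1 has content even for $n=2$, where it gives a
counterpart for monads of Horrocks' theorem that splitting can be tested on a plane. It
also gives an effective Babylonian tower theorem. For this we use, as in \cite{co1}, the
theorem of Mohan Kumar, Peterson and Rao \cite{mpr} that a bundle of rank $<N-1$ on
$\PP^N$ without inner cohomology splits.

\begin{stmt}{11. Corollary.}
{\rm (a)} Let $F$ be a vector bundle on $\PP^N$, $N\geq4$. If $\hh^1_*(F\,|\,\Pi)<N-2$ for
one plane $\Pi$, then $F$ is the cohomology of a free monad. The bound is sharp.

{\rm (b)} A vector bundle $E$ of rank $r$ on $\PP^n$ splits if it extends to $\PP^{n+m}$
for some $m>\max(\hh^1_*(E),\ \hh^{n-1}_*(E),\ n-2,\ r-n+1)$.
\end{stmt}

\begin{proof}
(a) Apply Theorem 1(a) with $n=2$, noting that $m(2,a,a)=a$, and then Theorem 0. The
bundle $\Omega^2_{\PP^N}$ has non-zero inner cohomology, and its restriction to a plane
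has $\hh^1_*=N-2$.

(b) By Theorem 1(a) the extension has no inner cohomology. Its rank is $r<n+m-1$, so it
splits.
\end{proof}

Finally, the lengths $a$ and $b$ in Theorem 1 cannot be replaced by the numbers of
generators of $\HH^1_*(E)$ and $\HH^1_*(E^*)$.

\vskip3mm
{\bf 12. Example.}\quad
Let $n\geq4$, $m\geq n-1$ and $B=k[u,v]$. Identify $Q_1$ with $B_{m-1}$. Let
$M=M_0\oplus M_1$ be the $R$-module with $M_0=B_1$ and $M_1=B_m$, on which $Q_1$ acts by
multiplication $M_0\to M_1$ and $x_i$ acts by a linear map $\phi_i:M_0\to M_1$. Let $F$ be
the sheafified third syzygy of $M$, and $E=F\,|\,L$. Then $\HH^2_*(E)=M/Q_+M\neq0$,
$\HH^{n-1}_*(E)=0$, and $\HH^1_*(E)$ is the Koszul homology $\HH_1(y;M)$.

This homology has two graded pieces. The first is the kernel of
$B_{m-1}\otimes B_1\to B_m$, identified with $B_{m-2}$ by
$f\mapsto fu\otimes v-fv\otimes u$. The second is the quotient of $B_{m-1}\otimes B_m$ by
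the relations $f\otimes gw=g\otimes fw$, for $f,g\in B_{m-1}$ and $w\in B_1$. These
relations identify any two tensors of monomials with the same product, so the quotient is
$B_{2m-1}$. The variable $x_i$ acts as multiplication by $u\phi_i(v)-v\phi_i(u)$, which
can be any form of degree $m+1$. Choose the forms $u^{m+1}$, $u^2v^{m-1}$, $v^{m+1}$ for
$i=0,1,2$. Their products with $B_{m-2}$ span $B_{2m-1}$. Hence $\HH^1_*(E)$ has $m-1$
generators and $m>m(n,m-1,0)$, although $E$ has non-zero inner cohomology.

We do not know whether some larger bound depending only on $n$ and on the two numbers of
generators exists.

\end{document}
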